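\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Vlasov relaxation from full magnetization to stable meta-equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of the Hamiltonian Mean-Field model (HMF), fully magnetized states relax to homogeneous meta-equilibrium states at energies below the critical value $3/4$, where equilibrium is ferromagnetic. We prove that the Vlasov equation has such solutions. Every smooth, linearly stable momentum distribution whose positivity set is a bounded interval is the exact long-time limit of a fully magnetized state, and the magnetization can be made to decay as any prescribed power of time. Arbitrarily near that initial state lie open sets of smooth data that also relax to stable homogeneous states. Finite systems sampled from suitable data in these sets follow the relaxation for a time that grows as a power of their size. The result covers every energy above $7/12$, which is optimal for symmetric single-humped final states, and so includes energies below the limit $0.68$ reported for the water bag. The proof joins least-action orbits to a weak pulse of magnetization.
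\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The ferromagnetic HMF \cite{antoni} describes $N$ rotators with Hamiltonian
$$
H=\frac12\sum_{i=1}^N p_i^2+\frac1{2N}\sum_{i,j=1}^N\left[1-\cos(\theta_i-\theta_j)\right].
$$
Its equilibrium is magnetized when $\varepsilon=H/N$ is below $3/4$. Yet rotators that start aligned, with uniformly distributed (water-bag) momenta and $\varepsilon\simeq0.69$, lose their magnetization and settle in a long-lived meta-equilibrium state (MES) \cite{latora}.

Anteneodo and Vallejos \cite{av} studied this process with the Vlasov equation. Their expansion of the propagator reproduces the relaxation up to $t\simeq2$, but they did not obtain the long-time solution. Taking the homogeneous limit from simulations, they tested its stability with the criterion of Ref.~\cite{yamaguchi}. They found that $q$-Gaussian momentum distributions are stable above
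\begin{equation}\label{eq}
\varepsilon_q=\frac34+\frac{q-1}{2(5-3q)},
\end{equation}
and that the measured distributions lose stability near $\varepsilon=0.68$. A stability test does not tell whether the dynamics can reach these states.

Later theories of violent relaxation rest on entropy maximization \cite{chavanis}, on a core--halo ansatz \cite{pakter} or on approximate effective dynamics \cite{santini}. Rigorous Landau damping is known for initial data close to a stable homogeneous state \cite{mv,fr,ipww}, and for long finite times near certain magnetized steady states \cite{frs}. Large damped solutions can be built backwards from $t=\infty$ \cite{cm,bcr}, but their initial state is then not identified. Action minimization gives solutions with a prescribed rotation number \cite{gt}. To our knowledge, none of these results connects full magnetization with a stable homogeneous state below the critical energy.

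We establish this connection, with the final state prescribed. The initial momentum distribution is an outcome of the construction, and we make no claim about the water bag itself.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations of motion}

In terms of the complex magnetization $m=\langle e^{i\theta}\rangle$, each rotator obeys
\begin{equation}\label{newton}
\dot\theta=p,\qquad \dot p=\partial_\theta U_m,\qquad U_m(t,\theta)={\rm Re}\,[m(t)e^{-i\theta}],
\end{equation}
with action ${\cal A}_m=\int(\dot\theta^2/2+U_m)\,dt$. We shall often regard $m$ as an external field, and write $M$ for the magnetization of a population moving in it. A Vlasov solution is a probability distribution of orbits with $M=m$. Each compactly supported initial measure has a unique solution for all real $t$, depending weakly continuously on that measure \cite{dobrushin}. The energy $\varepsilon=(\langle p^2\rangle+1-|m|^2)/2$ is conserved.

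Put $\hat f(t)=\int f(p)e^{ipt}dp$. A momentum density $f$ is called {\em stable} if it satisfies the Penrose condition \cite{penrose}
$$
D(z)=1-\frac12\int_0^\infty t\hat f(t)e^{-zt}dt\neq0\qquad({\rm Re}\,z\ge0).
$$

\medskip\noindent{\bf Theorem.} {\em Let $f$ be a stable $C^\infty$ probability density, positive on $(-P,P)$ and zero elsewhere. Let $\varepsilon=(1+\int p^2f\,dp)/2$ and $n\ge20$.

(i) There is a bounded, compactly supported density $h$ such that the Vlasov solution starting from $\delta(\theta)h(p)$ has energy $\varepsilon$, satisfies $|m(t)|\le C(1+t)^{-n}$, and converges weakly to $f(p)/2\pi$.

(ii) There are smooth, compactly supported initial densities $F_l$, converging weakly to $\delta(\theta)h(p)$, whose solutions have the same three properties. Every probability density sufficiently close to $F_l$ in $C^{n+4}$, with support in a fixed compact set, also has $m=O(t^{-n})$ and converges to a stable homogeneous state close to $f$.

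(iii) Draw $N$ rotators independently from a given $F_l$. With probability tending to one, their magnetization and all their momenta stay within $o(1)$ of the values given by the Vlasov flow, for $0\le t\le N^{1/25}$.}
\medskip

The proof starts from the end of the relaxation. We use the norms $\|m\|_n=\sup_{t\ge0}(1+t)^n|m(t)|$ and the weighted Paley--Wiener theorem \cite{gls}. It states that if $(1+t)^nK\in L^1(0,\infty)$ and the Laplace transform of $K$ omits the value $1$ on ${\rm Re}\,z\ge0$, then $(1-K*)^{-1}=1+K_1*$ with $(1+t)^nK_1\in L^1$. This applies to $K=t\hat f/2$ and to its conjugate. Note that stability is an open condition in $C^3$, for supports in a fixed interval.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Last stage of relaxation}

In this section $n\ge10$.

\subsection{Prescribed final data}

If $\|m\|_n<\infty$, each orbit has a final phase $a$ and a final velocity $v$:
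$$
\theta(t)=a+vt+\xi(t),\qquad \xi(t)=\int_t^\infty(s-t)\,\partial_\theta U_m(s,\theta(s))\,ds .
$$
This equation is solved by iteration, and each derivative in $v$ costs one power of $s$. Hence $(a,v)\mapsto(\theta(0),p(0))$ is an area-preserving $C^{n-3}$ diffeomorphism. Both it and its inverse are locally Lipschitz functions of $m$, with values in $C^{n-4}$.

We call the law $\nu$ of $(a,v)$ the {\em final measure}. Its harmonics are defined by $G_k(v)\,dv=\int_a e^{ika}\,d\nu$. If $G_0$ is integrable, the Riemann--Lebesgue lemma shows that the population converges weakly to $G_0(p)/2\pi$.

Let $\xi_1$ be the integral defining $\xi$, evaluated on the free orbit $a+vs$. Expanding $e^{i\xi}$ gives the exact formula
\begin{equation}\label{rep}
M=\hat G_1+{\cal K}m+{\cal B}m+\int Q_m\,d\nu ,
\end{equation}
where $Q_m=e^{i(a+vt)}(e^{i\xi}-1-i\xi_1)$ and
$$
{\cal K}m(t)=\frac12\int_t^\infty(s-t)\hat G_0(t-s)m(s)\,ds,\qquad
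{\cal B}m(t)=-\frac12\int_t^\infty(s-t)\hat G_2(t+s)\overline{m(s)}\,ds .
$$
With $\Xi(t)=\int_t^\infty(s-t)|m|\,ds$ we have $|\xi|\le\Xi$ and $|\xi-\xi_1|\le\Xi^2$, so $|Q_m|\le2\Xi^2$. Differentiating in $a$ and in $m$ preserves this quadratic structure. For $t\ge0$ and fields in a bounded set, it follows that
\begin{equation}\label{Q}
|Q_m|+|\partial_aQ_m|\le C\|m\|_n^2(1+t)^{-n-1},\qquad
|Q_m-Q_{m'}|\le C\|m-m'\|_n(1+t)^{-n-1}.
\end{equation}

The next lemma is a variant of the constructions of Refs.~\cite{cm,bcr}. What matters for us is that only three harmonics need to be regular.

\medskip\noindent{\bf Lemma 1.} {\em Let $\nu$ have compact support, with $G_0,G_1,G_2\in C^{n+3}$ and $G_0$ stable. Exactly one Vlasov solution with $\|m\|_n<\infty$ has final measure $\nu$. It depends continuously on $\nu$, when $\nu$ varies weakly with bounded support and the three harmonics vary in $C^{n+3}$. Moreover $\|m\|_n\le C\|G_1\|_{C^n}$, with $C$ locally uniform.}

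\medskip\noindent{\em Proof.} Use the norm restricted to $[t_0,\infty)$. The operator $1-{\cal K}$ has an inverse bounded independently of $t_0$. On any fixed ball, ${\cal B}$ and the last term of (\ref{rep}) have Lipschitz constants $O(1/t_0)$. For large $t_0$, the equation $M=m$ is therefore solved by a contraction, which gives existence, uniqueness and the bound on $[t_0,\infty)$. The contraction is continuous in $\nu$, by the spare power of $t$ in (\ref{Q}). The Vlasov flow extends the solution to earlier times, and the bound extends by Gronwall's lemma applied to $|m|\le|\hat G_1|+\Xi$. $\Box$

\subsection{Prescribed initial data}

Call a solution {\em regular} if it comes from Lemma 1 with
$$
d\nu=\int d\lambda\;\rho(v,\lambda)\,\delta(a-\alpha(v,\lambda))\,da\,dv .
$$
Here $\lambda$ runs over a finite set or a circle, $\rho$ and $\alpha$ are smooth, and $\rho$ is supported in the interior of a compact interval $J$ of velocities. The field $u$ of such a solution decays faster than any power as $t\to+\infty$.

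Let $z(v,\lambda)$ be the initial points of its orbits. Write $M[m;z',\rho']$ for the magnetization of orbits that start at $z'(v,\lambda)$, carry weights $\rho'$ supported in $J$, and move in the field $m$. Set
$$
d=\|z'-z\|_{C^{n+4}}+\|\rho'-\rho\|_{C^{n+4}},\qquad \Delta=d+\|m-u\|_n ,
$$
with derivatives taken in $v$, uniformly in $\lambda$. We adapt the estimates of Faou and Rousset \cite{fr} to a reference solution that need not be small.

\medskip\noindent{\bf Lemma 2.} {\em There are $c,C>0$ such that the following hold when $\Delta\le c$.

(a) For any weight $\sigma$ supported in $J$, $\;\|M[m;z',\sigma]-M[u;z,\sigma]\|_n\le C\|\sigma\|_{C^{n+4}}\Delta$.

(b) If $m=M[m;z',\rho']+e$ on $[0,t_*]$, then $\|m-u\|_n\le C(d+\|e\|_n)$, both norms being restricted to $[0,t_*]$.

The constants depend only on $J$, $n$, finitely many norms of $u,z,\rho$, and the resolvent bound for $G_0$.}

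\medskip\noindent{\em Proof.} Let $\Delta(s)$ denote $\Delta$ with the norm restricted to $[0,s]$. Differentiating (\ref{newton}) $j$ times in $v$ gives a linear equation with coefficient $O(|m|)$. By induction its source is $O((1+s)^{j-n})$. Since $\int s|m|\,ds<\infty$,
\begin{equation}\label{der}
|\partial_v^jp(s)|+\frac{|\partial_v^j\theta(s)|}{1+s}\le C(1+s)^{\max(0,\,j+2-n)},\qquad 1\le j\le n+4 .
\end{equation}
The same equations bound the deviations of these quantities from their reference values by $C\Delta(s)$ for $j\le1$, and by $C(1+s)^C\Delta(s)$ for $j\le n+3$. For large $s_0$ and small $c$, we thus have $\partial_vp\ge3/4$ and $\partial_v\theta\ge s/2$ when $s\ge s_0$.

Differentiate $e^{i[\theta(s)+(t-s)p(s)]}$ in $s$ and average. For $t\ge s_0$,
\begin{equation}\label{duh}
M(t)=S(t)+\frac12\int_{s_0}^t(t-s)\left[m(s)A(t,s)-\overline{m(s)}B(t,s)\right]ds,
\end{equation}
where
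$$
S=\langle e^{i[\theta(s_0)+(t-s_0)p(s_0)]}\rangle,\quad
A=\langle e^{i(t-s)p(s)}\rangle,\quad
B=\langle e^{i[2\theta(s)+(t-s)p(s)]}\rangle .
$$
Integrate by parts in $v$, either $3$ or $n+2$ times. Each resulting term contains at most one growing factor from (\ref{der}), so
$$
|A|\le C\min\left\{\frac1{(1+t-s)^3},\frac{(1+s)^5}{(1+t-s)^{n+2}}\right\},\qquad
|B|\le\frac{C(1+s)^5}{(1+t)^{n+2}},
$$
with $C$ independent of $s_0$. Let a subscript $u$ mark reference values. Interpolating linearly between the two phases and integrating by parts $n+3$ times gives
$$
|A-A_u|+|B-B_u|\le\frac{C(1+s)^C\Delta(s)}{(1+t-s)^{n+2}},\qquad |S-S_u|\le\frac{C\Delta(s_0)}{(1+t)^n}.
$$
Now subtract the reference version of (\ref{duh}), writing $mA-uA_u=(m-u)A+u(A-A_u)$ and likewise for $B$. The rapid decay of $u$ absorbs the factor $(1+s)^C$. For $t\le s_0$ the difference of magnetizations is at most $C(d+\int_0^t|m-u|)$. All bounds are linear in the weight, and (a) follows.

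For (b), let $K=t\hat G_0/2$. We have
$$
|A(s+\tau,s)-\hat G_0(\tau)|\le C\min\{(1+\tau)^{-3},\,(1+\tau)(c+1/s_0)\}.
$$
Use this in the term $(m-u)A$ for $s\ge t/2$, and the previous bounds elsewhere. The result is
$$
(1+t)^n\,|M-u-K*(m-u)|\le\omega\Delta(t)+C\Delta(s_0)+C\int_0^t\frac{\Delta(s)}{(1+s)^2}\,ds ,
$$
where $\omega$ is made arbitrarily small by choosing $s_0$ and then $c$. On $[0,s_0]$, Gronwall's lemma gives $\Delta(s_0)\le C(d+\|e\|_n)$. Invert $1-K*$, absorb the term in $\omega$, and apply Gronwall's lemma again. $\Box$

\subsection{A weak pulse}

We next build a regular solution in which each final velocity is reached with five different phases.

\medskip\noindent{\bf Lemma 3.} {\em Let $f$ be as in the Theorem. There are $\gamma\in(0,1)$ and a regular solution with $G_0=f$, phases $\alpha_b(v)=\alpha_0(v)+2\pi b/5$ and weights $\rho_b\ge f/8$ ($b=0,\dots,4$), whose field $u$ and orbits $\theta^0_b(t,v)$, $v\in J$, satisfy:

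(P1) $u=O(|t|^{-10})$ as $t\to-\infty$, and $\int_{-\infty}^0(1+|t|)|u|\,dt<\gamma/8$.

(P2) $\theta_b^0=V_b(v)t+\beta_b(v)+O(|t|^{-8})$ as $t\to-\infty$, with $V_b'>1/2$.

(P3) At $t=0$, the curve of constant final velocity through each of these orbits has a finite slope $dp/d\theta<-2\gamma$.}

\medskip\noindent{\em Proof.} We take $G_0=f$, $G_1=\kappa f$ and $G_2=\mu\Gamma$, with $0<\kappa\ll\mu\ll1$ and a smooth $\Gamma$ supported in $(-P,P)$. First consider the linear equation
$$
u_1=\hat f+{\cal K}u_1+{\cal B}u_1
$$
on the whole line. Use the supremum norm with weight $(1+t)^{10}$ for $t\ge0$ and $(1+|t|)^9$ for $t<0$. Then $(1-{\cal K})^{-1}$ is bounded. The norm of ${\cal B}$ is $O(\mu)$, because its kernel decays rapidly away from $s=-t$, where it loses one power of $|t|$. So a Neumann series gives $u_1$.

Write $\tilde u(\omega)=\int ue^{-i\omega t}dt$, and let $\tilde u_0=2\pi f/\overline{D(i\omega)}$ be the solution for $\mu=0$. Fourier transformation yields
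$$
\overline{D(i\omega)}\,\tilde u_1=2\pi f+\mu\Phi+O(\mu^2),
$$
where $\Phi$ is continuous and, outside the support of $\Gamma$,
$$
\Phi(\omega)=\frac12\int\frac{\Gamma(v)\,\overline{\tilde u_0(2v-\omega)}}{(\omega-v)^2}\,dv .
$$
Choose $\Gamma(v)=k(v)[\tilde u_0(2v-P)+\tilde u_0(2v+P)]$, with a smooth $k\ge0$ supported in $(-P,P)$ and positive at $\pm P/2$. The two summands live on opposite sides of $v=0$, so $\Phi(\pm P)>0$. As $f>0$ in the interior, $\tilde u_1$ has no zero on $[-P,P]$ for small $\mu$, nor on a slightly larger interval $J$.

Take a smooth $\alpha_0$ within $\pi/20$ of $\arg\tilde u_1$ on $J$. Then ${\rm Re}(\tilde u_1e^{-i\alpha_b})\ne0$ for all five $b$. The weights
$$
\rho_b=\tfrac15\left[f+2\,{\rm Re}\,(G_1e^{-i\alpha_b}+G_2e^{-2i\alpha_b})\right]\ge f/8
$$
have the required harmonics. Lemma 1 gives a solution with $\|u\|_n=O(\kappa)$ for each $n$. For $\kappa=0$ this solution is free motion, which is regular in both time directions. Apply Lemma 2(b) to that free motion, after the reversal $(t,\theta)\to(-t,-\theta)$. A continuity argument in time gives $|u|\le C\kappa(1+|t|)^{-10}$ for $t\le0$, and (P2) follows.

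By (\ref{rep}), $u/\kappa$ solves the equation for $u_1$ up to the term $\kappa^{-1}\int Q_u\,d\nu$. The argument of Lemma 1 shows that $u/\kappa\to u_1$ locally uniformly as $\kappa\to0$, and hence in $L^1$.

The function $Y=\partial\theta/\partial a$, taken at fixed $v$, solves $\ddot Y=-{\rm Re}(ue^{-i\theta})Y$ with $Y(+\infty)=1$. Therefore
$$
\dot Y(-\infty)=\kappa\left[{\rm Re}(\tilde u_1(v)e^{-i\alpha_b})+o(1)\right]\neq0 .
$$
Fix $\kappa$. The slope in (P3) is $\dot Y/Y$, and $t\dot Y/Y\to1$ uniformly as $t\to-\infty$. Move the time origin to $-t_2$, with $t_2$ large, and put $\gamma=1/(4t_2)$. Then (P3) holds, and so does (P1), since the integral there is $O(t_2^{-8})$. $\Box$
\medskip

We shall also use the pulses with weights $\rho_b+\psi/5$, where $\psi$ is smooth, has zero integral and satisfies $|\psi|\le f/8$. By Lemmas 1 and 2 they depend continuously on $\psi$. For $\psi$ in a small $C^\infty$ neighborhood of zero, (P1)--(P3) and Lemma 2 hold with uniform constants. From now on $u$, $\rho_b$, $\theta_b^0$ and $V_b$ refer to the pulse with parameter $\psi$.

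%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vlasov equation with fully magnetized data}

We place the fully magnetized state at a remote time $-T$ and join it to the pulse by least-action orbits. These orbits may depend discontinuously on their final velocity. The five phases of the pulse leave enough freedom to make $G_0,G_1,G_2$ regular all the same.

Fix $n\ge20$. The parameters $1/R,\eta,\delta',\delta,1/T$ will be chosen in this order, each small in terms of the preceding ones. Constants $C$ depend on none of them, and $C_R$ depends only on $R$.

\subsection{Trial fields}

The weights $\rho_b$ vanish to infinite order at $\pm P$. We can thus choose a cutoff $0\le\chi\le1$, supported in $(-P,P)$, such that for small $\psi$
\begin{equation}\label{edge}
\|(1-\chi)\rho_b\|_{C^{n+4}}\le\eta .
\end{equation}
Let $J_0\subset(-P,P)$ be a compact neighborhood of its support. Let $j$ be a mollifier of radius at most $\eta$, so narrow that $J_1=J_0+{\rm supp}\,j$ lies in $(-P,P)$. The parameter $\psi$ will range over
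$$
\Psi=\Big\{-j*g:\ {\rm supp}\,g\subset J_0,\ \textstyle\int g=0,\ |g|\le\sqrt{\delta'}\Big\},
$$
which is convex and compact in $C^\infty$.

Put $t_1=-T+T^{1/4}$ and $\Lambda=[t_1,0]$. To $\psi\in\Psi$ and a continuous function $M$ on $[-T,\infty)$, with $|M|\le1$, we associate the truncated field
\begin{equation}\label{trunc}
m=u+(M-u)\times\begin{cases}
1,& t<t_1,\\
\min\{1,\ \delta/\|M-u\|_{L^2(\Lambda)}\},& t\in\Lambda,\\
\min\{1,\ \delta'(1+t)^{-n}/|M(t)-u(t)|\},& t>0.
\end{cases}
\end{equation}
Thus $|m|\le1$, $\|m-u\|_n\le\delta'$, and $X:=\|m-u\|_{L^2(\Lambda)}\le\delta$.

For each label $(b,v)$, define the {\em model orbit} $\theta_b^*(t,v)$ as the orbit in the field $m$ that agrees with $\theta_b^0$ at $t=-R$ and at $t=0$. For small $\delta$ we have $\int_{-R}^0(1+|t|)|m|\,dt\le\gamma/4$, so this boundary-value problem is solved by a contraction. The phase points $z'$ of the model orbits at $t=0$ differ from those of the pulse by
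\begin{equation}\label{d}
d=\|z'-z\|_{C^{n+4}}\le C_RX .
\end{equation}
As before, let $\Delta=d+\|m-u\|_n$. The final data $(a_b^*(v),v_b^*(v))$ of the model orbits are within $C\Delta$ of $(\alpha_b(v),v)$ in $C^{n-4}$. In particular, each $w\in[-P,P]$ equals $v_b^*(v)$ for a unique label $v\in J$.

\subsection{Least-action orbits}

Given $b$ and $w$, take this label $v$ and drop the indices. For an orbit $\theta$ in the field $m$, lifted to the real line, write
$$
y=\theta-\theta^0,\qquad \zeta=y(0).
$$
Call the orbit {\em admissible} if:
\begin{enumerate}
\item $\theta(-T)\in2\pi\mathbb Z$ and $|\theta(-T)+VT|\le2\pi$;
\item it minimizes ${\cal A}_m$ on $[-T,0]$ among paths with the same endpoints;
\item $|\zeta|\le r:=\delta^{1/8}$;
\item its final velocity is $w$.
\end{enumerate}

\noindent{\bf Lemma 4.} {\em Admissible orbits exist. Each of them, with final phase $a$, satisfies}
\begin{equation}\label{zeta}
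|a-a^*|\le C|\zeta|,\qquad \zeta^2\le\frac CR\int_{-R}^0\dot y^2\,dt .
\end{equation}

\noindent{\em Proof.} We use an elementary inequality. Suppose that $|\ddot x|\le k|x|+g$ on $[-L,0]$, with $\int(1+|t|)k\,dt\le\gamma/4$. Then
\begin{equation}\label{elem}
|\dot x(0)|\le\frac2L|x(0)-x(-L)|+\frac\gamma2|x(0)|+2\int g\,dt .
\end{equation}
To see this, bound $\sup|\dot x|$ by the modulus of the mean slope plus $\int|\ddot x|$, and insert $|x(t)|\le|x(0)|+|t|\sup|\dot x|$.

Let $\theta$ satisfy conditions 1--3, and let $c_L$ be its mean velocity on $[-L,0]$. Comparison with uniform motion gives
\begin{equation}\label{chord}
\int_{-L}^0(\dot\theta-c_L)^2dt\le4\int_{-L}^0|m|\,dt\le12\sqrt L,\qquad 1\le L\le T .
\end{equation}
Hence $|c_L-c_{L'}|\le CL^{-1/4}$ for $L\le L'\le2L$. Since $c_T=V+O(1/T)$, summing over dyadic lengths gives $|c_L-V|\le CL^{-1/4}$. Apply (\ref{elem}) to $y$, with $L=1/\delta$, $k=|u|$ and $g=|m-u|$. By (P2) and (\ref{d}),
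\begin{equation}\label{vel}
|\dot\theta(0)-\dot\theta^*(0)|\le\frac\gamma2|\zeta|+C_R\delta^{1/4}<\gamma r .
\end{equation}

By (P3), near the model point the curve of final velocity $w$ at $t=0$ is a graph $p=\Pi(\theta)$, with $-C\le\Pi'\le-\gamma$. Fix a starting point as in condition 1, and minimize
$$
{\cal A}_m-\int^{\theta(0)}\Pi(x)\,dx
$$
over paths with $|\zeta|\le r$. A minimizer exists by the direct method and satisfies conditions 1--3. If it had $\zeta=r$, varying the endpoint would give $\dot\theta(0)\le\Pi(\theta(0))\le\dot\theta^*(0)-\gamma r$, contradicting (\ref{vel}). The case $\zeta=-r$ is symmetric. So the endpoint is interior and $\dot\theta(0)=\Pi(\theta(0))$, which is condition 4.

Conversely, (\ref{vel}) places every admissible orbit on this graph. This gives the first inequality in (\ref{zeta}), and also $\gamma|\zeta|\le|\dot\theta(0)-\dot\theta^*(0)|$. Apply (\ref{elem}) to $\theta-\theta^*$, with $L=R$, $k=|m|$ and $g=0$. We obtain $\gamma|\zeta|\le4|y(0)-y(-R)|/R$, and the Cauchy--Schwarz inequality concludes the proof. $\Box$

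\subsection{Weights and fixed point}

Let $\rho_b^*(w)\,dw$ be the image of $\chi\rho_b\,dv$ under $v_b^*$, and regard $a_b^*$ as a function of $w$. Define a comparison measure that follows the model orbits in the bulk and keeps the final data of the pulse near the edges:
$$
d\nu^*=\sum_b\left[\rho_b^*\,\delta(a-a_b^*)+(1-\chi)\rho_b\,\delta(a-\alpha_b)\right]da\,dw .
$$
Its harmonics $G_k^*$ are of class $C^{n-5}$, and
$$
G_0^*=f+\psi+g,\qquad g=\sum_b(\rho_b^*-\chi\rho_b),\qquad \|g\|_{C^4}\le C\Delta .
$$
The function $g$ has zero integral and is supported in $J_0$. Hence $-j*g\in\Psi$.

For a given $w$, choose one admissible orbit for each $b$, with final phase $a_b$ and displacement $\zeta_b$. Define real weights $W_b$ by
\begin{equation}\label{weights}
\sum_bW_b=f(w),\qquad \sum_bW_be^{ika_b}=G_k^*(w)\quad(k=1,2).
\end{equation}
The phases are nearly equally spaced, so this Vandermonde system has a uniformly bounded inverse. By (\ref{edge}) and (\ref{zeta}),
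\begin{equation}\label{W}
|W_b-\rho_b^*-(1-\chi)\rho_b|\le C\Big(f\sum_{b'}|\zeta_{b'}|+\eta\Delta+|\psi+g|\Big).
\end{equation}
We claim that $W_b\ge f/20$. Indeed, $\rho_b\ge f/10$. Outside $J_1$, the right-hand sides of (\ref{weights}) are those of the pulse, so $|W_b-\rho_b|\le C(r+\Delta)f$. On $J_1$, $f$ is bounded below and $W_b-\rho_b$ tends uniformly to zero with $\delta'$ and $\delta$.

We allow the five orbits to be chosen at random. A {\em choice} is a measure on the pairs ($w$, five admissible orbits) whose $w$-marginal is Lebesgue measure on $[-P,P]$. With the weights $W_b$, a choice defines a probability distribution of orbits. Let ${\cal M}(M,\psi)$ be the set of magnetizations so obtained.

Admissibility is a closed condition on $M$, $\psi$, $w$ and the phase point at $t=0$, and that point ranges over a compact set. The weights are continuous in these variables. Here $M$ carries the topology of locally uniform convergence, for which (\ref{trunc}) is continuous in $\|\cdot\|_{n-1}$. By Lemma 4, measurable selection and weak compactness of the choices, ${\cal M}$ has nonempty convex values and a closed graph. Its elements are bounded by $1$ and have Lipschitz constant at most $C+T$. The functions with these two properties form a compact convex set.

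The Kakutani--Fan--Glicksberg theorem \cite{glicksberg} states that a correspondence with nonempty convex values and closed graph, on a compact convex subset of a locally convex space, has a fixed point. We thus obtain $M$ and $\psi$ with
$$
M\in{\cal M}(M,\psi),\qquad \psi=-j*g .
$$
In particular,
\begin{equation}\label{psi}
\|\psi+g\|_{C^3}\le C\eta\Delta .
\end{equation}
It remains to prove that the truncations in (\ref{trunc}) are inactive.

\subsection{Self-consistency}

Brackets now denote averages over the population at the fixed point. Set
$$
E=\Big\langle\int_\Lambda\dot y^2dt\Big\rangle,
$$
so that $\langle\zeta^2\rangle\le CE/R$ by (\ref{zeta}).

{\em Positive times.} Let $e=M-M[m;z',\rho]$, and let $M^*$ be the magnetization produced by $\nu^*$ in the field $m$. The population and $\nu^*$ have the same $G_1$ and $G_2$, while their zeroth harmonics differ by $\psi+g$. Equations (\ref{rep}), (\ref{Q}), (\ref{zeta}), (\ref{W}) and (\ref{psi}) therefore give
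$$
\|M-M^*\|_n\le C(\langle\zeta^2\rangle^{1/2}+\eta\Delta).
$$
Next, $M^*$ and $M[m;z',\rho]$ differ only in their edge parts, which have weights $(1-\chi)\rho_b$. Both edge parts are within $C\eta\Delta$ of $M[u;z,(1-\chi)\rho]$, the first by (\ref{rep}), (\ref{Q}) and (\ref{edge}), and the second by Lemma 2(a). Thus
$$
\|e\|_n\le C(\langle\zeta^2\rangle^{1/2}+\eta\Delta).
$$
In particular $|M(0)-u(0)|<\delta'$. Suppose that $(1+t)^n|M-u|$ reaches $\delta'$ at a first time. Until then $m=M$, and Lemma 2(b) gives $\delta'\le C(C_R\delta+r+\eta\delta')$, which is false for our parameters. Hence $m=M$ for all $t>0$. Applying Lemma 2(b) again and absorbing $\eta\Delta$, we find
\begin{equation}\label{Delta}
\Delta\le C_RX+C(E/R)^{1/2}.
\end{equation}

Let $\rho_b'(v)$ be the density of labels in the population. It equals $\partial_vv_b^*$ times the mean of $W_b$ at $w=v_b^*(v)$. From (\ref{W})--(\ref{Delta}) and (\ref{edge}),
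\begin{equation}\label{Z}
Z:=\langle\zeta^2\rangle^{1/2}+\|\rho'-\rho\|_{L^2}\le C(E/R)^{1/2}+\eta C_RX .
\end{equation}

{\em Negative times.} We test each orbit against two paths that are antipodal for a long time, so that their potential terms cancel. The use of mixtures of paths goes back to Brenier \cite{brenier}. The sign that closes the estimate is the monotonicity of Lasry and Lions \cite{ll}, and it holds because the interaction is attractive.

Let $\phi$ be piecewise linear, with the values $0,\pi/2,\pi/2,0,0$ at the times $-T,t_1,-T/2,-T/4,0$. Let $x$ be piecewise linear on $\Lambda$, with the values $y(t_1),0,0,\zeta$ at the times $t_1,-T/2,-1,0$. Put $\vartheta=\theta$ before $t_1$, and $\vartheta=\theta^0+x$ on $\Lambda$.

The paths $\vartheta\pm\phi$ have the same endpoints as $\theta$, and their mean Lagrangian is
$$
\tfrac12(\dot\vartheta^2+\dot\phi^2)+U_m(t,\vartheta)\cos\phi .
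$$
We have $\int\dot\phi^2dt+\int_\Lambda(1-\cos\phi)|u|\,dt\le CT^{-1/4}$. With ${\cal A}_u$ evaluated on $\Lambda$, the minimality of $\theta$ therefore implies
\begin{equation}\label{comp}
\int_{-T}^{t_1}(1-\cos\phi)U_m(\theta)\,dt+{\cal A}_u[\theta]-{\cal A}_u[\vartheta]
+\int_\Lambda\left[U_{m-u}(\theta)-U_{m-u}(\vartheta)\cos\phi\right]dt\le CT^{-1/4}.
\end{equation}
Before $t_1$ we have $m=M$, so the first term averages to $\int(1-\cos\phi)|m|^2dt\ge0$. This sign is all that we need to know about the violent stage.

Expand both actions around the orbit $\theta^0$. The linear terms are boundary terms, and they cancel because $x$ and $y$ agree at the ends of $\Lambda$. Hence
$$
{\cal A}_u[\theta]-{\cal A}_u[\vartheta]\ge\frac12\int_\Lambda\left(\dot y^2-|u|y^2-\dot x^2-|u|x^2\right)dt
\ge\frac38\int_\Lambda\dot y^2dt-C\zeta^2-CT^{-1/4}.
$$
In the last step we used (P1), the inequality $y^2\le2\zeta^2+2|t|\int_\Lambda\dot y^2$, and the bound $y(t_1)^2\le CT^{3/4}$, which follows from (\ref{chord}) with $L=T$.

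Let $M_1=\langle e^{i\vartheta}\rangle\cos\phi$. It vanishes on $[t_1,-T/2]$, while on $[-T/2,-1]$
$$
\langle e^{i\vartheta}\rangle-u=\sum_b\int(\rho_b'-\rho_b)\,e^{i\theta_b^0(t,v)}dv .
$$
By (P2) and Plancherel's theorem in the variable $V_b$, this has $L^2$ norm at most $CZ$. On $[-1,0]$ there is an additional term $O(\langle|\zeta|\rangle)$. With (P1) we conclude that
$$
\|M_1-u\|_{L^2(\Lambda)}\le CZ+CT^{-1/4}.
$$
The last integral in (\ref{comp}) averages to ${\rm Re}\int_\Lambda(m-u)\overline{(M-M_1)}\,dt$. Moreover, (\ref{trunc}) gives ${\rm Re}\int_\Lambda(m-u)\overline{(M-u)}\,dt\ge X^2$. Collecting the terms,
$$
\tfrac38E+X^2\le C(XZ+Z^2+T^{-1/4}).
$$
By Young's inequality and (\ref{Z}),
$$
E+X^2\le\frac CRE+\eta^2C_RX^2+CT^{-1/4}.
$$
Taking $R$ large and then $\eta$ small absorbs the first two terms on the right. Thus $X^2\le CT^{-1/4}<\delta^2$ for large $T$, and $m=M$ on $\Lambda$ as well.

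The population is therefore a Vlasov solution on $[-T,\infty)$. All its angles vanish at $t=-T$, its field is $O(t^{-n})$, and its final velocities have density exactly $f$, by (\ref{weights}). Conservation of energy fixes $\varepsilon$. Finally, the final velocity is a Lipschitz function of the initial momentum. If $\ell$ is its Lipschitz constant, a set of initial momenta of measure $s$ has mass at most $\ell s\sup f$, so $h$ is a bounded density. This proves (i).

\subsection{Meta-equilibrium}

To prove (ii), consider the conditional law of $a$ given $v$ in the solution just constructed. Extend it slightly beyond $\pm P$ with the phases $\alpha_b$ and the ratios $\rho_b/f$ of the pulse, which extend smoothly. Its first two harmonics are then of class $C^{n-5}$. Mollify this law in $(a,v)$ and multiply it by $f(v)$.

We obtain smooth final measures $\nu_l$ with $G_0=f$. They converge weakly to the final measure of (i), and their $G_1,G_2$ converge in $C^{13}$. Lemma 1, with index $10$, provides regular solutions whose states $F_l$ at time $-T$ converge weakly to $\delta(\theta)h(p)$. These states are smooth and compactly supported, because their fields decay faster than any power.

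Reset the initial time to zero, and use one of these solutions as the reference in Lemma 2, with $\lambda=a$. A perturbation of $F_l$ changes only the weights. Part (b), with $e=0$, and a continuity argument in time give $\|m-u\|_n\le Cd$. The final momentum distribution is then within $Cd$ of $f$ in $C^{n-5}$, so it is stable. This proves (ii).

The $N$ rotators obey (\ref{newton}) with their empirical magnetization $m_N$. As long as $\|m_N-u\|_{10}\le c$, the angle $\theta(t)$ is a Lipschitz function of the initial point, with constant $C(1+t)$. Hence
$$
m_N=M[m_N;z,\rho]+e,\qquad |e(t)|\le C(1+t)\,{\cal W}_N ,
$$
where ${\cal W}_N$ is the $1$-Wasserstein distance between $F_l$ and the initial empirical measure. In two dimensions its mean is $O(N^{-1/2}\log N)$ \cite{fg}. On $[0,N^{1/25}]$ we thus have $\|e\|_{10}\le CN^{11/25}{\cal W}_N$, which tends to zero in probability. Lemma 2(b) and a continuity argument give $\|m_N-u\|_{10}\to0$ on that interval. By (\ref{newton}) the momenta deviate by at most $C\|m_N-u\|_{10}$. This proves (iii). $\Box$
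\medskip

Let us see which energies are covered. Suppose that $f$ is even, with $f'<0$ on $(0,P)$. Since ${\rm Im}\,D(i\omega)$ is proportional to $f'(\omega)$, the curve $D(i\omega)$ meets the real axis only for $|\omega|\ge P$, where it is positive, and for $\omega=0$. Stability thus reduces to the criterion \cite{yamaguchi}
$$
I=D(0)=1+\frac12\int\frac{f'(p)}p\,dp>0 .
$$

A $q$-Gaussian, $f_q\propto[1-\alpha(1-q)p^2]_+^{1/(1-q)}$ with $q<5/3$, has $I>0$ exactly when $\varepsilon>\varepsilon_q$ \cite{av}. Smoothing its edges or cutting off its tails, and then rescaling, gives profiles of the same energy that satisfy the hypotheses of the Theorem and converge to $f_q$ in $L^1$. If instead $\varepsilon<\varepsilon_q$, then $D(z)<0$ for some $z>0$. This persists under small $L^1$ perturbations and forces a positive zero of $D$, because $D(+\infty)=1$.

Equation (\ref{eq}) is therefore also a threshold for accessibility. Above it, a $q$-Gaussian is a limit of stable states reached from full magnetization at the same energy, and below it, it is not.

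As $q\to-\infty$, $\varepsilon_q$ decreases to $7/12$. Hence {\em stable homogeneous MESs are reached from fully magnetized states at every energy $\varepsilon>7/12$}.

This bound cannot be lowered for even single-humped final states. Such a state is a mixture of uniform distributions on intervals $[-s,s]$, with $I=1-\langle s^{-2}\rangle/2$ and $\langle p^2\rangle=\langle s^2\rangle/3$. By Jensen's inequality, $I>0$ implies $\langle p^2\rangle>1/6$, that is, $\varepsilon>7/12$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}

The Vlasov dynamics can take the HMF from $|m|=1$ to $m=0$ permanently, at energies where equilibrium is ferromagnetic. The outcome can be any profile allowed by the Theorem. Full magnetization and the energy therefore do not select a particular family of distributions, $q$-Gaussian or otherwise. The value $0.68$ is likewise not a threshold for fully magnetized states in general, although it may well be one for the water bag.

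The fate of the water bag remains open. Our density $h$ comes from a fixed-point theorem and is not explicit. The open sets in (ii) consist of nearly, rather than exactly, magnetized states, and we have no useful lower bound on their size. The exponent $1/25$ has not been optimized; better exponents are known when the initial state is already homogeneous \cite{cr}.

\end{document}
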